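\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title[Propagation of chaos on sparse graphs]{A short proof of propagation of chaos on sparse $W$-random graphs}
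\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Crucianelli and Tangpi on the convergence of diffusions with nonlinear interaction on a sparse graph to a graphon stochastic differential equation. One argument covers bounded and square integrable graphons, random and deterministic graphs, and interaction in the diffusion coefficient, as soon as the average degree diverges. The graph enters through a single operator norm, and a law of large numbers for one test function at a time replaces Gaussian regularization and higher moment bounds. We make explicit a condition on the initial laws that is missing from the original statements, and we show that it is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $B^1,\dots,B^N$ be $m$-dimensional Brownian motions, let $\zeta^N=(\zeta^N_{ij})$ be the adjacency matrix of a random graph, and let $\beta_N\in(0,1]$ be a sparsity parameter. We study the $\R^n$-valued particles
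\begin{equation}\label{eq:particles}
X^{i,N}_t=\xi^i+\int_0^t b(s,X^{i,N}_s,m^{i,N}_s)\,ds+\int_0^t\sigma(s,X^{i,N}_s,m^{i,N}_s)\,dB^i_s,
\qquad m^{i,N}:=\frac1N\sum_{j=1}^N\frac{\zeta^N_{ij}}{\beta_N}\delta_{X^{j,N}}.
\end{equation}
Here $m^{i,N}$ is a finite measure on the path space $\cC=C([0,T],\R^n)$, and $m^{i,N}_s$ is its marginal at time $s$. Suppose that the rescaled graphs approach a graphon, that is, a symmetric Borel function $g:I\times I\to[0,\infty)$ with $I=[0,1]$. The expected limit is then the graphon SDE
\begin{equation}\label{eq:graphon}
dX^x_t=b(t,X^x_t,\nu^x_t)\,dt+\sigma(t,X^x_t,\nu^x_t)\,dB^x_t,\quad X^x_0=\xi^x,
\qquad \nu^x:=\int_I g(x,y)\cL(X^y)\,\lambda(dy).
\end{equation}

This limit is the subject of the paper \cite{CT} of Crucianelli and Tangpi. Their main theorem concerns bounded graphons, with $N\beta_N\to\infty$ and $\sigma$ independent of the measure. Further theorems treat general $\sigma$ and unbounded graphons, either for deterministic weights or when $N\beta_N^2\to\infty$. The proofs use auxiliary SDEs with step graphons, stability in the graphon, Gaussian regularization, Carlson's inequality and moment bounds of order higher than two.

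We prove all of these theorems at once, without those tools and without using any result of \cite{CT}. One correction to the statements is unavoidable. They allow any measurable family of initial laws, although the particles see this family only at rational labels, and in that generality they are false. We add a condition on the initial laws which is necessary, and which is weaker than the property used implicitly in the original proof; see Proposition \ref{prop:necessary}.

\subsection{Probabilistic setting}
The setting is that of \cite{CT}. A \emph{Fubini extension} $(I\times\Omega,\cI\boxtimes\cF,\lambda\boxtimes\P)$ is a probability space that extends the product of $(I,\cI,\lambda)$ and $(\Omega,\cF,\P)$, and on which both iterated integrals of an integrable function exist and equal its integral \cite{Sun}. All measures are completed, and $\lambda$ extends Lebesgue measure. The initial laws $(\gamma^x)_{x\in I}$ on $\R^n$ satisfy the following.

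\begin{condition}\label{cond:initial}
The map $x\mapsto\gamma^x$ is $\cI$-measurable, each $\gamma^x$ has a finite second moment, and $\int_I\int_{\R^n}|z|^2\gamma^x(dz)\lambda(dx)<\infty$.
\end{condition}

By \cite{SZ}, the extension can be chosen to carry a jointly measurable, essentially pairwise independent family $(\xi^x,B^x)_{x\in I}$ in which $\xi^x\sim\gamma^x$ and $B^x$ is a Brownian motion independent of $\xi^x$. As in \cite{CT}, this law is required for every $x$. Let $L^2_\boxtimes$ be the Banach space of square integrable $\cC$-valued maps on the extension. A \emph{solution} of \eqref{eq:graphon} is an $X\in L^2_\boxtimes$ such that, for $\lambda$-almost every $x$, the process $X^x$ is adapted to the completed filtration of $(\xi^x,B^x)$ and satisfies \eqref{eq:graphon}.

\subsection{Main results}
The bounded Lipschitz distance $\dBL$ and the remaining notation are defined in Section \ref{sec:notation}.

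\subsubsection{Well-posedness}

\begin{condition}\label{cond:coeff}
The maps $b$ and $\sigma$, from $[0,T]\times\R^n\times\cM_+(\R^n)$ to $\R^n$ and $\R^{n\times m}$, are continuous in $t$. There is a constant $L$ such that, for all arguments,
\[
|b(t,z,\mu)-b(t,z',\mu')|+|\sigma(t,z,\mu)-\sigma(t,z',\mu')|\le L\big(|z-z'|+\dBL(\mu,\mu')\big).
\]
\end{condition}

Linear growth in $|z|+\mu(\R^n)$ follows. The next result is \cite[Theorem 1.9]{CT}. We include a short proof so that the paper is self-contained.

\begin{theorem}\label{thm:wp}
Let $g$ be a square integrable graphon, and let Conditions \ref{cond:initial} and \ref{cond:coeff} hold. Then \eqref{eq:graphon} has a unique solution in $L^2_\boxtimes$. It has a version that satisfies \eqref{eq:graphon} for every $x$ in the set $I_g:=\{x:\|g(x,\cdot)\|_1<\infty\}$.
\end{theorem}

We always use this version.

\subsubsection{Propagation of chaos}
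Put $x_i=(i-1)/N$ and $I_i=[x_i,x_i+1/N)$, and let $f_N(x)=x_i$ for $x\in I_i$. Particle $i$ has label $x_i$ and is driven by $(\xi^i,B^i):=(\xi^{x_i},B^{x_i})$. As in \cite{CT}, these $N$ pairs are taken to be pairwise independent. The $B^i$ are Brownian motions in a common filtration $(\cF_t)$, and $\zeta^N$ and the $\xi^i$ are $\cF_0$-measurable. Nothing is assumed about the joint law of the graph and the initial positions.

\begin{condition}\label{cond:graph}
We have $N\beta_N\to\infty$, and there are graphons $g_N$, constant on each $I_i\times I_j$, such that:
\begin{enumerate}
\item $\|g_N-g\|_2\to0$;
\item $\zeta^N_{ij}\in[0,1]$ and $\E[\zeta^N_{ij}]=\beta_Ng_N(x_i,x_j)$;
\item either all entries of $\zeta^N$ are independent, or $\zeta^N$ is symmetric and its entries with $i\le j$ are independent.
\end{enumerate}
\end{condition}

This includes Bernoulli entries as well as the deterministic weights $\zeta^N_{ij}=\beta_Ng_N(x_i,x_j)$. The limit system will be evaluated on the grid, so the grid must be representative of the data.

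\begin{condition}\label{cond:grid}
As $N\to\infty$:
\begin{enumerate}
\item $\|g\circ(f_N,\id)-g\|_2\to0$;
\item for every interval $J\subset I$ and every bounded Lipschitz $\phi:\R^n\to\R$,
\[
\frac1N\sum_{i:\,x_i\in J}\langle\gamma^{x_i},\phi\rangle\longrightarrow\int_J\langle\gamma^y,\phi\rangle\,\lambda(dy).
\]
\end{enumerate}
\end{condition}

Each grid point belongs to arbitrarily fine grids, so (1) implies that $x_i\in I_g$. Part (2) holds, for example, when $x\mapsto\gamma^x$ is weakly continuous at Lebesgue-almost every point.

\begin{theorem}\label{thm:main}
Let $g$ be a square integrable graphon, and let Conditions \ref{cond:initial}, \ref{cond:coeff}, \ref{cond:graph} and \ref{cond:grid} hold. Then
\[
\frac1N\sum_{i=1}^N\E\Big[\|X^{i,N}-X^{x_i}\|_\cC^2+\dBL^2(m^{i,N},\nu^{x_i})\Big]\xrightarrow{N\to\infty}0 .
\]
\end{theorem}

In the form used in \cite{CT}, the result reads as follows.

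\begin{corollary}\label{cor:CT}
Let Conditions \ref{cond:initial}, \ref{cond:coeff}, \ref{cond:graph} and \ref{cond:grid}(2) hold. Suppose that $g$ is continuous at almost every point of $I\times I$. Suppose also that $g$ is bounded or, more generally, that $g$ and all the $g\circ(f_N,\id)$ are dominated by one square integrable function. Then, for $p\in\{1,2\}$ and every $t\in[0,T]$,
\begin{equation}\label{eq:CT}
\frac1N\sum_{i=1}^N\E\Big[\sup_{s\le T}|X^{i,N}_s-X^{x_i}_s|^p\Big]+\frac1N\sum_{i=1}^N\E\big[\dBL^p(m^{i,N}_t,\nu^{x_i}_t)\big]\xrightarrow{N\to\infty}0 .
\end{equation}
\end{corollary}

The case $p=1$ gives \cite[Theorem 1.15]{CT}, and the case $p=2$ gives \cite[Theorems 1.20, 3.16 and 3.22]{CT}. Several of their hypotheses are no longer needed: the uniform bound on $g_N$, the restriction on $\sigma$, the initial moments of order $n+1$, the $L^4$ assumptions and the condition $N\beta_N^2\to\infty$. The only added hypothesis is Condition \ref{cond:grid}(2), and it cannot be weakened.

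\begin{proposition}\label{prop:necessary}
\begin{enumerate}[(i)]
\item There are data satisfying all the hypotheses of \cite[Theorems 1.15 and 1.20]{CT} for which neither term of \eqref{eq:CT} tends to zero.
\item Fix initial laws and coefficients satisfying Conditions \ref{cond:initial} and \ref{cond:coeff}. Suppose that \eqref{eq:CT} holds with $p=1$ and $t=0$ whenever $g=\one_{J\times J}$ for an interval $J$, $\beta_N=1$ and $\zeta^N_{ij}=g(x_i,x_j)$. Then Condition \ref{cond:grid}(2) holds.
\end{enumerate}
\end{proposition}

The proof of \cite[Lemma 3.13]{CT} uses that, for a step graphon, the law of the solution is constant on each $I_i$. At time zero this means $\gamma^{f_N(x)}=\gamma^x$, which implies Condition \ref{cond:grid}(2).

Here is the idea of the proof of Theorem \ref{thm:main}. Let $a_N$ be the kernel equal to $\zeta^N_{ij}/\beta_N$ on $I_i\times I_j$, and put
\begin{equation}\label{eq:eta}
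\eta_N:=\|a_N-g\|_{\infty\to2}=\sup_{|u|\le1}\|(a_N-g)u\|_2 .
\end{equation}
A union bound and a truncation show that $\eta_N\to0$. Hence $a_N$ acts like $g$ on all bounded functions, including functions that depend on the graph. Bounded functions are all that we need, because $\dBL$ sees the coupling error only after truncation at level $2$. This closes the Gronwall estimate. What remains is a law of large numbers for the pairwise independent processes $X^{x_i}$. Since $\dBL$ metrizes weak convergence, it can be checked one test function at a time. The argument is qualitative: we do not address the convergence rate or the random labels of \cite[Corollaries 3.15 and 3.18]{CT}.

\subsection{Literature review}
The closest work is \cite{CT}, from which we take the model and the use of Sznitman's synchronous coupling \cite{Sznitman}. Unbounded graphons as limits of sparse graphs come from Borgs, Chayes, Cohn and Zhao \cite{BCCZ}. Interactions that are linear in the empirical measure are treated, among others, by Bayraktar, Chakraborty and Wu \cite{BCW} and, for unbounded kernels, by Lu\c con \cite{Lucon}. For nonlinear interactions on dense deterministic graphs, Coppini, De Crescenzo and Pham \cite{CDP} use quantitative Wasserstein bounds for empirical measures. Bayraktar, He and Kim \cite{BHK} allow common noise and unnormalized interaction measures, and use tightness and weak convergence. Both papers assume bounded graphons and Lipschitz conditions in Wasserstein-type metrics. Fubini extensions were used for graphon SDEs in \cite{ACL,CDP}.

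The ingredients of our proof are known, and the contribution is the way they are combined. The $\infty\to1$ estimate in Lemma \ref{lem:graph} is that of Gu\'edon and Vershynin \cite{GV}. Oliveira and Reis \cite{OR} introduced it for diffusions with pairwise interaction in order to reach the condition $N\beta_N\to\infty$; see also \cite{Coppini}. The reduction to countably many test functions in Lemma \ref{lem:lln} is Varadarajan's \cite{Var}. The distance $\rho$ below is the neighborhood distance of graph limit theory \cite{Lovasz}, and the construction of measurable versions by fast approximation is in the spirit of \cite{SY}. Condition \ref{cond:grid}(2) expresses weak convergence of the joint law of label and initial position, a hypothesis of the kind suggested by Lacker and Soret \cite{LS}.

\subsection{Outline of the paper}
Section \ref{sec:wp} records the standard SDE estimate and proves Theorem \ref{thm:wp}. Section \ref{sec:chaos} proves Theorem \ref{thm:main}, and then Corollary \ref{cor:CT} and Proposition \ref{prop:necessary}.

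\subsection{Notation}\label{sec:notation}
The space $\cC$ carries the uniform norm $\|\cdot\|_\cC$. For $E=\R^n$ or $E=\cC$, let $\cM_+(E)$ be the set of finite non-negative Borel measures, and let $\mathrm{BL}(E)$ be the set of $1$-Lipschitz functions bounded by $1$. We write $\langle\mu,\phi\rangle=\int\phi\,d\mu$ and
\[
\dBL(\mu,\mu')=\sup_{\phi\in\mathrm{BL}(E)}\langle\mu-\mu',\phi\rangle .
\]
The marginals $\mu_t$ of $\mu\in\cM_+(\cC)$ are continuous in $t$, and $\dBL(\mu_t,\mu'_t)\le\dBL(\mu,\mu')$. The norms $\|\cdot\|_p$ refer to Lebesgue measure on $I$ or $I\times I$, and we write $dy$ for $\lambda(dy)$ when the integrand is Borel. A kernel $k$ acts by $ku(x)=\int_Ik(x,y)u(y)\,dy$, and $\|k\|_{\infty\to p}=\sup_{|u|\le1}\|ku\|_p$. Finally,
\[
\rho(x,x'):=\|g(x,\cdot)-g(x',\cdot)\|_1,\qquad x,x'\in I_g .
\]
The constant $C$ may change from line to line, and depends only on $b$, $\sigma$ and $T$.

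\section{Existence, uniqueness and stability}\label{sec:wp}

Throughout this section $g$ is square integrable and Conditions \ref{cond:initial} and \ref{cond:coeff} hold. In particular $I_g$ is a Borel set of full measure.

\subsection{Stability with a frozen interaction}
Let $v$ be a continuous adapted $\cM_+(\R^n)$-valued process with bounded total mass. By the classical theory of Lipschitz SDEs \cite[Chapter V]{Protter}, the equation
\begin{equation}\label{eq:frozen}
dY_t=b(t,Y_t,v_t)\,dt+\sigma(t,Y_t,v_t)\,dB_t
\end{equation}
has a unique solution for each square integrable initial value, and
\begin{equation}\label{eq:moment}
\E\|Y\|_\cC^2\le C\Big(1+\E|Y_0|^2+\E\sup_{t\le T}v_t(\R^n)^2\Big).
\end{equation}
When $v$ and $Y_0$ are deterministic, $Y$ is a Borel function of the path of $B$. The same theory gives a unique square integrable solution of \eqref{eq:particles}, whose coefficients are $\cF_0$-measurable and Lipschitz in the positions, with a deterministic constant that depends on $N$.

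\begin{lemma}\label{lem:sde}
If $Y$ and $Y'$ solve \eqref{eq:frozen} with inputs $v$ and $v'$ and the same Brownian motion, then
\[
\E\sup_{s\le t}|Y_s-Y'_s|^2\le C\,\E|Y_0-Y'_0|^2+C\int_0^t\E\,\dBL^2(v_s,v'_s)\,ds,\qquad t\le T.
\]
\end{lemma}

\begin{proof}
Call the left side $e(t)$. The Cauchy--Schwarz and Doob inequalities, It\^o's isometry and Condition \ref{cond:coeff} bound $e(t)$ by the right side plus $C\int_0^te(s)\,ds$. Apply Gronwall's lemma.
\end{proof}

\subsection{Measurability in the label}
Let $Z\in L^2_\boxtimes$. By the Fubini property, $y\mapsto\P(Z^y\in A)$ is measurable for each Borel set $A\subset\cC$. So, for $x\in I_g$,
\[
\nu[Z]^x:=\int_Ig(x,y)\cL(Z^y)\,\lambda(dy)
\]
is a measure on $\cC$ of mass $\|g(x,\cdot)\|_1$. Testing against a bounded Lipschitz function, and using the Cauchy--Schwarz inequality for the second bound, we get
\begin{align}
\dBL(\nu[Z]^x,\nu[Z]^{x'})&\le\rho(x,x'),\label{eq:rho}\\
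\dBL^2(\nu[Z]^x_t,\nu[Z']^x_t)&\le\|g(x,\cdot)\|_2^2\;\E^\boxtimes|Z_t-Z'_t|^2,\label{eq:HS}
\end{align}
where $\E^\boxtimes$ is the integral with respect to $\lambda\boxtimes\P$.

Since $L^1(I)$ is separable, $I_g$ contains a $\rho$-dense sequence. Let $p_k(x)$ be its first term within distance $2^{-k}$ of $x$. The map $p_k$ is Borel and takes countably many values. By \eqref{eq:rho}, $x\mapsto\nu[Z]^x$ is the uniform limit of the maps $x\mapsto\nu[Z]^{p_k(x)}$, and is therefore Borel.

\begin{lemma}\label{lem:meas}
For each $Z\in L^2_\boxtimes$ there is $\Psi(Z)\in L^2_\boxtimes$ such that, for every $x\in I_g$, the process $\Psi(Z)^x$ solves \eqref{eq:frozen} with input $\nu[Z]^x$, initial value $\xi^x$ and Brownian motion $B^x$.
\end{lemma}

\begin{proof}
Call this solution $Y^x$. Let $S^{y,z}$ be the Borel map that sends the Brownian path to the solution with input $\nu[Z]^y$ and initial value $z$. Choose Borel maps $q_k:\R^n\to\mathbb Q^n$ with $|q_k(z)-z|\le2^{-k}$, and put
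\[
Y^{x,k}:=S^{p_k(x),\,q_k(\xi^x)}(B^x).
\]
Only countably many maps $S^{y,z}$ occur, so $Y^{x,k}$ is jointly measurable in $(x,\omega)$. For fixed $x$, it solves \eqref{eq:frozen} with input $\nu[Z]^{p_k(x)}$ and initial value $q_k(\xi^x)$, as one sees on each event $\{q_k(\xi^x)=z\}$. Lemma \ref{lem:sde} and \eqref{eq:rho} give $\E\|Y^{x,k}-Y^x\|_\cC^2\le C4^{-k}$, so $Y^{x,k}\to Y^x$ almost surely. Define $\Psi(Z)$ as the pointwise limit where $x\in I_g$ and the limit exists, and as $0$ elsewhere. Square integrability follows by integrating \eqref{eq:moment} over $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}}
The solutions of \eqref{eq:graphon} are exactly the fixed points of $\Psi$. By Lemma \ref{lem:sde} and \eqref{eq:HS},
\[
\E^\boxtimes\sup_{s\le t}|\Psi(Z)_s-\Psi(Z')_s|^2\le C\|g\|_2^2\int_0^t\E^\boxtimes\sup_{r\le s}|Z_r-Z'_r|^2\,ds .
\]
Iterating, $\Psi^k$ has squared Lipschitz constant at most $(C\|g\|_2^2T)^k/k!$ on $L^2_\boxtimes$. Hence $\Psi$ has a unique fixed point $X$, and $\Psi(X)$ is the required version. \qed

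\section{Propagation of chaos}\label{sec:chaos}

The hypotheses of Theorem \ref{thm:main} are in force in Sections \ref{sec:graph}--\ref{sec:proof}. Here $dx\otimes\P$ denotes the ordinary product measure on $I\times\Omega$.

\subsection{Concentration of the graph}\label{sec:graph}

\begin{lemma}\label{lem:graph}
The quantity $\eta_N$ in \eqref{eq:eta} satisfies $\E[\eta_N^2]\to0$.
\end{lemma}

\begin{proof}
Since $\|g_N-g\|_{\infty\to2}\le\|g_N-g\|_2$, it suffices to treat $D_N:=a_N-g_N$. We start with the weaker norm
\[
\|D_N\|_{\infty\to1}=\frac1{N^2\beta_N}\max_{u,v\in\{-1,1\}^N}S(u,v),\qquad S(u,v):=\sum_{i,j}v_iu_j\big(\zeta^N_{ij}-\E\zeta^N_{ij}\big).
\]
In both cases of Condition \ref{cond:graph}(3), $S(u,v)$ is a sum of independent centered variables bounded by $2$, with total variance at most $2\sum_{i,j}\E\zeta^N_{ij}=2N^2\beta_N\|g_N\|_1$. Take $N\beta_N\ge4$ and $\theta=(N\beta_N)^{-1/2}$. The inequality $e^s\le1+s+s^2$ for $|s|\le1$ gives $\E e^{\theta S(u,v)}\le e^{2N\|g_N\|_1}$. By Jensen's inequality, $\theta\,\E\max S\le\log\sum_{u,v}\E e^{\theta S(u,v)}$, so
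\begin{equation}\label{eq:cut}
\E\|D_N\|_{\infty\to1}\le\frac{\log4+2\|g_N\|_1}{\sqrt{N\beta_N}}\longrightarrow0 .
\end{equation}

Next let $r_N:=(a_N+g_N)\one$. The entries in a row are independent, so $\E\|D_N\one\|_2^2\le\|g_N\|_1/(N\beta_N)$. Thus $r_N\to2g\one$ in $L^2(dx\otimes\P)$, and the sequence $(r_N^2)$ is uniformly integrable. If $|u|\le1$ then $|D_Nu|\le r_N$, and so $|D_Nu|^2\le M|D_Nu|+r_N^2\one_{\{r_N>M\}}$ for every $M>0$. Therefore
\[
\E\|D_N\|_{\infty\to2}^2\le M\,\E\|D_N\|_{\infty\to1}+\E\int_Ir_N^2\one_{\{r_N>M\}}\,dx .
\]
Let $N\to\infty$, using \eqref{eq:cut}, and then let $M\to\infty$.
\end{proof}

\subsection{A law of large numbers for the limit system}
We first consider one test function and one weight.

\begin{lemma}\label{lem:test}
For every $\phi\in\mathrm{BL}(\cC)$ and $h\in L^1(I)$,
\[
\int_Ih(y)\phi(X^{f_N(y)})\,dy\longrightarrow\int_Ih(y)\E[\phi(X^y)]\,\lambda(dy)\qquad\text{in }L^2(\P).
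\]
\end{lemma}

\begin{proof}
Both sides are linear in $h$ and bounded by $\|h\|_1$, so we may take $h=\one_J$ for an interval $J$. The left side is then $\sum_j|J\cap I_j|\,\phi(X^{x_j})$. Each $X^{x_j}$ is a function of $(\xi^j,B^j)$, so the terms are pairwise independent and the variance is at most $1/N$. It remains to show that the mean converges.

Let $\psi_y(z)$ be the expectation of $\phi(Y)$, where $Y$ solves \eqref{eq:frozen} with input $\nu^y$ and initial value $z$. Then $|\psi_y|\le1$, and Lemma \ref{lem:sde} and \eqref{eq:rho} give
\[
|\psi_y(z)-\psi_{y'}(z')|\le C\big(|z-z'|+\rho(y,y')\big).
\]
Conditioning on $\xi^y$ gives $\E[\phi(X^y)]=\langle\gamma^y,\psi_y\rangle$. (This is clear for a countably valued initial position, and follows in general from Lemma \ref{lem:sde}.) Put $\eps_N:=\int_I\rho(f_N(y),y)\,dy$, which tends to $0$ by Condition \ref{cond:grid}(1). Fix $k$, and replace both $\psi_{f_N(y)}$ and $\psi_y$ by $\psi_{f_k(y)}$. This yields
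\[
\bigg|\int_J\E\big[\phi(X^{f_N(y)})-\phi(X^y)\big]\lambda(dy)\bigg|\le C(\eps_N+2\eps_k)+\bigg|\int_J\big\langle\gamma^{f_N(y)}-\gamma^y,\psi_{f_k(y)}\big\rangle\,\lambda(dy)\bigg| .
\]
Split the last integral over the at most $k$ intervals on which $f_k$ is constant. On each of them the test function is fixed, bounded and Lipschitz, and the integral is, up to $O(1/N)$, the difference of the two sides in Condition \ref{cond:grid}(2). Let $N\to\infty$, and then let $k\to\infty$.
\end{proof}

To pass from test functions to $\dBL$ we use a textbook fact: \emph{if finite Borel measures $\mu_N$ on a separable metric space converge weakly to $\mu$, then $\dBL(\mu_N,\mu)\to0$.} This is \cite[Theorem 11.3.3]{Dudley} for probability measures. The general case follows by normalizing, or from $\dBL(\mu_N,0)=\langle\mu_N,1\rangle$ when $\mu=0$.

Moreover, weak convergence on $\cC$ can be checked on a countable family $\Phi$ of bounded Lipschitz functions. Take the constant $1$ and all finite maxima of the functions $w\mapsto1\wedge k(r-\|w-w_0\|_\cC)^+$, with $k,r$ positive rationals and $w_0$ in a countable dense set. The indicator of a non-empty open set $O$ is an increasing limit of members of $\Phi$. So convergence on $\Phi$ gives $\liminf\mu_N(O)\ge\mu(O)$ and convergence of the total masses, and the portmanteau theorem applies.

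Define
\[
\bar m^{x,N}:=\int_Ia_N(x,y)\,\delta_{X^{f_N(y)}}\,dy .
\]
For $x\in I_i$, this is the measure $m^{i,N}$ with each $X^{j,N}$ replaced by $X^{x_j}$.

\begin{lemma}\label{lem:lln}
We have $\displaystyle\kappa_N:=\E\int_I\dBL^2(\bar m^{x,N},\nu^{f_N(x)})\,dx\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho} and Condition \ref{cond:grid}(1), it suffices to show that $\Delta_N(x):=\dBL(\bar m^{x,N},\nu^x)$ tends to $0$ in $L^2(dx\otimes\P)$.

Fix $\phi\in\mathrm{BL}(\cC)$ and put $u_N(y):=\phi(X^{f_N(y)})$. Then $\langle\bar m^{x,N},\phi\rangle=a_Nu_N(x)$ and $\|a_Nu_N-gu_N\|_2\le\eta_N$. For each $x\in I_g$, Lemma \ref{lem:test} with $h=g(x,\cdot)$ shows that $gu_N(x)\to\langle\nu^x,\phi\rangle$ in $L^2(\P)$. Both sides are bounded by $\|g(x,\cdot)\|_1$, which is square integrable in $x$. By dominated convergence and Lemma \ref{lem:graph},
\begin{equation}\label{eq:tested}
\langle\bar m^{x,N},\phi\rangle\longrightarrow\langle\nu^x,\phi\rangle\qquad\text{in }L^2(dx\otimes\P).
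\end{equation}
By scaling, this holds for every bounded Lipschitz $\phi$.

Every subsequence therefore has a further subsequence along which, for almost every $(x,\omega)$, the convergence in \eqref{eq:tested} holds for all $\phi\in\Phi$. Along it, $\Delta_N\to0$ almost everywhere. Hence $\Delta_N\to0$ in measure. Finally, $\Delta_N(x)\le\langle\bar m^{x,N},1\rangle+\langle\nu^x,1\rangle$, and the right side converges in $L^2$ by \eqref{eq:tested}. So $(\Delta_N^2)$ is uniformly integrable, and $\Delta_N\to0$ in $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Set
\[
e_N(t):=\frac1N\sum_{i=1}^N\E\sup_{s\le t}|X^{i,N}_s-X^{x_i}_s|^2,\qquad
u_t(y):=2\wedge\sup_{s\le t}|X^{j,N}_s-X^{x_j}_s|\quad\text{for }y\in I_j .
\]
Then $e_N(t)$ is finite and $\E\|u_t\|_2^2\le e_N(t)$. Functions in $\mathrm{BL}(\R^n)$ satisfy $|\phi(z)-\phi(z')|\le2\wedge|z-z'|$, and $a_N\ge0$. So for $x\in I_i$,
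\[
\dBL(m^{i,N}_t,\nu^{x_i}_t)\le a_Nu_t(x)+\dBL(\bar m^{x,N},\nu^{f_N(x)}).
\]
Since $0\le u_t\le2$, the definition of $\eta_N$ and the Cauchy--Schwarz inequality give
\[
\|a_Nu_t\|_2\le\|g\|_2\|u_t\|_2+2\eta_N .
\]
Together, the last two displays yield
\begin{equation}\label{eq:close}
\frac1N\sum_{i=1}^N\E\,\dBL^2(m^{i,N}_t,\nu^{x_i}_t)\le3\|g\|_2^2\,e_N(t)+12\,\E[\eta_N^2]+3\kappa_N .
\end{equation}
The processes $X^{i,N}$ and $X^{x_i}$ solve \eqref{eq:frozen} with inputs $m^{i,N}$ and $\nu^{x_i}$, the same initial value and the same Brownian motion. Lemma \ref{lem:sde} and \eqref{eq:close} thus give
\[
e_N(t)\le C\int_0^t\big(\|g\|_2^2\,e_N(s)+\E[\eta_N^2]+\kappa_N\big)\,ds .
\]
By Gronwall's lemma and Lemmas \ref{lem:graph} and \ref{lem:lln}, $e_N(T)\to0$. The derivation of \eqref{eq:close}, with test functions in $\mathrm{BL}(\cC)$ and $t=T$, bounds $\frac1N\sum_i\E\,\dBL^2(m^{i,N},\nu^{x_i})$ by the same right side. This also tends to $0$. \qed

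\subsection{Consequences and the condition on the initial laws}

\begin{proof}[Proof of Corollary \ref{cor:CT}]
At each continuity point of $g$ we have $g(f_N(x),y)\to g(x,y)$, so dominated convergence gives Condition \ref{cond:grid}(1). Theorem \ref{thm:main} then gives the case $p=2$, because taking marginals does not increase $\dBL$. The case $p=1$ follows from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
(i) Take $n=m=1$, $g=g_N=1$, $\beta_N=1$ and $\zeta^N_{ij}=1$. Let $\sigma=0$ and $b(t,z,\mu)=\langle\mu,\chi\rangle$, where $\chi(z)=(z\vee0)\wedge1$. Let $\gamma^x=\delta_1$ for rational $x$, and $\gamma^x=\delta_0$ otherwise. The graphons are constant, the coefficients are Lipschitz, and the initial laws are Borel in $x$ and supported in $[0,1]$, so all the hypotheses in \cite{CT} hold. The constant paths $X^x\equiv\xi^x$ solve \eqref{eq:graphon}, since they give $\nu^x_t=\delta_0$. In particular $X^{x_i}\equiv1$. On the other hand, $X^{i,N}_t=1+t$ for all $i$. The first term of \eqref{eq:CT} equals $T^p$, and the second equals $\dBL^p(\delta_{1+t},\delta_0)\ge1$.

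(ii) We may assume that $J$ has positive length and that $\phi\in\mathrm{BL}(\R^n)$. For each $i$ with $x_i\in J$,
\[
\E\,\dBL(m^{i,N}_0,\nu^{x_i}_0)\ge\big|\E\langle m^{i,N}_0-\nu^{x_i}_0,\phi\rangle\big|
=\bigg|\frac1N\sum_{j:\,x_j\in J}\langle\gamma^{x_j},\phi\rangle-\int_J\langle\gamma^y,\phi\rangle\,\lambda(dy)\bigg| .
\]
The proportion of such $i$ tends to $|J|>0$, so \eqref{eq:CT} forces the right side to tend to $0$.
\end{proof}

\begin{remark}
Condition \ref{cond:graph} was used only to prove Lemma \ref{lem:graph}. Theorem \ref{thm:main} therefore holds for all $\cF_0$-measurable matrices with entries in $[0,1]$ such that $\E[\eta_N^2]\to0$. Likewise, the initial laws of the particles matter only through Condition \ref{cond:grid}(2). For an arbitrary family satisfying Condition \ref{cond:initial}, the same proof applies if particle $i$ and its partner $X^{x_i}$ start from the average $N\int_{I_i}\gamma^y\lambda(dy)$ instead of $\gamma^{x_i}$.
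\end{remark}

\end{document}
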